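\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sH}{\mathscr H}
\newcommand{\Sob}{\mathsf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Onsager--Machlup Functionals for Fractional Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

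\begin{document}
\maketitle

\begin{abstract}
The Onsager--Machlup functional describes the probability that a random path stays in a
thin tube around a given curve. For elliptic diffusions it was found by
Takahashi--Watanabe and Fujita--Kotani. We compute it for elliptic equations with
multiplicative fractional noise of Hurst parameter $H>1/2$, in any dimension, without
commutativity assumptions, and around every Cameron--Martin path. It contains the
divergences of the driving vector fields, but no curvature term. For additive noise we
also remove the restriction $H>1/4$ of Moret--Nualart. The main tool is a Fernique estimate
under small ball conditioning, whose growth hypothesis involves only the proxy-restriction
of a Wiener chaos in the sense of Chiusole--Friz.
\end{abstract}

\tableofcontents

\section{Introduction}

The search for the most likely paths of a noisy system goes back to Onsager and Machlup
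\cite{OM}. Path space carries no Lebesgue measure, so one compares the probabilities of thin
tubes. Consider, in $\R^d$ and for $t\in[0,1]$, the equation
\begin{equation}\label{eq:sde}
\mathrm dX_t=V_0(X_t)\dd t+\sum_{i=1}^dV_i(X_t)\dd B^i_t,\qquad X_0=x_0,
\end{equation}
where the matrix $\sigma=(V_1,\dots,V_d)$ is everywhere invertible. Let $d_g$ and $\dv_g$ be
the distance and the divergence of the Riemannian metric $g=(\sigma\sigma^{T})^{-1}$. Given a
curve $\varphi$ starting at $x_0$, the problem is to find the limit as $\eps\downarrow0$ of
\begin{equation}\label{eq:ratio}
\mathcal R_\eps(\varphi):=
\frac{\PP\big(\sup_{t\le1}d_g(X_t,\varphi_t)\le\eps\big)}{\PP\big(\sup_{t\le1}|B_t|\le\eps\big)} .
\end{equation}
The event in the numerator includes survival of $X$ up to time $1$. Write $\sH$ for the
Cameron--Martin space of $B$, let
$h=\int_0^\cdot\sigma(\varphi)^{-1}(\mathrm d\varphi-V_0(\varphi)\dd t)$ be the control that
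produces $\varphi$, and put
\begin{equation}\label{eq:I}
I(\varphi):=\frac12\|h\|_{\sH}^2+\frac12\int_0^1\dv_gV_0(\varphi_t)\dd t
+\frac12\sum_{i=1}^d\int_0^1\dv_gV_i(\varphi_t)\dd h^i_t .
\end{equation}

Suppose first that $B$ is a Brownian motion, \eqref{eq:sde} is a Stratonovich equation and
$\varphi$ is smooth. In our notation, the theorem of Takahashi--Watanabe \cite{TW} and
Fujita--Kotani \cite{FK} says that the limit is
$\exp(-I(\varphi)-\int_0^1\Theta(\varphi_t)\dd t)$, where
\[
\Theta=\tfrac18\sum_{i=1}^d(\dv_gV_i)^2-\tfrac14\sum_{i=1}^d\dv_g\big((\dv_gV_i)V_i\big)
-\tfrac1{12}\mathrm{Scal}_g .
\]
The proofs use the generator, or It\^o's formula for the distance to $\varphi$.

Neither tool is available when $B$ is a fractional Brownian motion with Hurst parameter
$H\ne1/2$. Moret and Nualart \cite{MN} treated scalar equations with additive noise: for
$1/4<H<1/2$ with uniform and H\"older tubes, and for $H>1/2$ with H\"older tubes of order
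between $H-1/2$ and $H-1/4$. Maayan \cite{Ma} extended the first case to higher dimensions
and gave a conditional result for smaller $H$. Scalar multiplicative noise can be made
additive by a change of variables. For vector fields that do not commute, even the existence
of the limit has, to our knowledge, been open. We prove the following.

\begin{thm}[Multiplicative Noise]\label{thm:mult}
Let $H\in(1/2,1)$, let $V_0,\dots,V_d$ be smooth with $\sigma$ invertible, and read
\eqref{eq:sde} in the Young sense. Then for every $\varphi\in x_0+\sH$,
\[
\lim_{\eps\downarrow0}\mathcal R_\eps(\varphi)=e^{-I(\varphi)} .
\]
\end{thm}

\begin{thm}[Additive Noise]\label{thm:add}
Let $H\in(0,1/2]$, $\sigma=\mathrm{Id}$ and $V_0\in C^2$. Then for every $\varphi\in x_0+\sH$,
\[
\lim_{\eps\downarrow0}\mathcal R_\eps(\varphi)
=\exp\Big(-\frac12\|h\|_{\sH}^2-\frac12\int_0^1\dv V_0(\varphi_t)\dd t\Big).
\]
\end{thm}

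\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Hurst parameter}&\textbf{Additive noise}&\textbf{General elliptic noise}\\ \hline\hline
$1/2<H<1$&Theorem \ref{thm:mult}&Theorem \ref{thm:mult}\\ \hline
$H=1/2$&classical, see \cite{SZ}&\cite{TW,FK}\\ \hline
$1/4<H<1/2$&\cite{MN,Ma}&not treated here\\ \hline
$0<H\le1/4$&Theorem \ref{thm:add}&not treated here\\ \hline
\end{tabular}
\caption{Onsager--Machlup functionals for uniform tubes.}
\end{table}

After a change of measure, the main task is to evaluate $e^{-F}$ at the zero path, where $F$ is
a Wiener chaos of order three. Such an $F$ is defined only almost surely, and in general it has
no exponential moments. Our starting point is the idea on which Chiusole and Friz \cite{CF}
build abstract Wiener model spaces, and which they trace to \cite{Bo,Le,HW}. A chaos cannot be
restricted to $\sH$, but its top component defines a continuous polynomial on $\sH$, the
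\emph{proxy-restriction}, which governs its behaviour on the exponential scale. We show that
this principle survives conditioning on a small ball (Theorem \ref{thm:fernique}). The
proxy-restriction then controls exponential integrability, while the value of the limit comes
from a trace.

Several other ingredients have precedents. Conditional exponential moments of first and second
order chaos are studied in \cite{SZ,MZ,Ha}, and those of iterated Brownian integrals in
\cite{LZ}. The divergence term is obtained as a trace in \cite{MN}. We use concentration as in
the generalised Fernique theorem of \cite{FO}, and we iterate a Poincar\'e inequality over
derivatives as in \cite{AW,ALM}. Normal coordinates and adapted rotations of the noise are
familiar from the Brownian theory.

\begin{rem}[Scope]
The errors in the proof of Theorem \ref{thm:mult} are governed by $\eps^{2-1/H}$, which is
small exactly when $H>1/2$. We make no claim about non-commuting vector fields for $H<1/2$.
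\end{rem}

\paragraph{Organisation of the article:}
Section \ref{sec:setup} collects facts on fractional Brownian motion, conditioned Gaussian
measures and the proxy-restriction. Section \ref{sec:fernique} proves the conditional Fernique
estimate, and Section \ref{sec:cubic} applies it to the cubic functional that we need.
Theorems \ref{thm:mult} and \ref{thm:add} are proved in Sections \ref{sec:mult} and
\ref{sec:add}. Section \ref{sec:ex} gives examples. Three facts from fractional calculus are
deferred to Appendix \ref{app:frac}.

\section{Technical Setup}\label{sec:setup}

All function spaces are over $[0,1]$. We write $[f]_\theta$ for the $\theta$-H\"older seminorm,
$\|f\|_2$ for the $L^2$-norm, and $\Sob^s$ for the $L^2$-Sobolev space of order $s$. Constants
in $\lesssim$ never depend on $\eps$. For Young integrals and equations we refer to \cite{FV}.
In particular, for $\theta>1/2$,
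\begin{equation}\label{eq:young}
\Big|\int_s^tG\dd f-G_s(f_t-f_s)\Big|\lesssim[G]_\theta[f]_\theta|t-s|^{2\theta}.
\end{equation}

\subsection{Classical Setup}

Put $\alpha:=H-1/2$. Let $\mu$ be the law of $d$-dimensional fractional Brownian motion on the
space $E$ of continuous paths starting at $0$. Let $Z$ be the coordinate process and $\E$ the
expectation under $\mu$. We use the following standard facts \cite{DU,NO,Pi,SKM}.

There is a Brownian motion $W$, with the same filtration as $Z$, such that
$Z_t=\int_0^tK(t,s)\dd W_s$. The operator $K$ with this kernel is unitary from $L^2$ onto
$\sH$. Up to equivalence of norms, $\sH=\{f\in\Sob^{1+\alpha}:f_0=0\}$, and this space embeds in
$C^H$. For a constant $c_H>0$,
\begin{equation}\label{eq:D}
\cD f:=K^{-1}\int_0^\cdot f_s\dd s=c_H^{-1}\,t^{\alpha}D^\alpha_{0+}(t^{-\alpha}f).
\end{equation}
Here $D^\alpha_{0+}$ is the Riemann--Liouville derivative, to be read as the integral of order
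$-\alpha$ if $\alpha<0$. For $\alpha\le0$ the operator $\cD$ is bounded on $L^2$. For
$\alpha>0$ it is an isomorphism from $\Sob^\alpha$ onto $L^2$, and for $f$ H\"older of order
greater than $\alpha$ Marchaud's formula gives
\begin{equation}\label{eq:marchaud}
\cD f(t)=f_t\,\cD1(t)+\int_0^t\kappa(t,s)(f_t-f_s)\dd s,\qquad
\kappa(t,s):=\frac{\alpha\,(t/s)^\alpha}{c_H\Gamma(1-\alpha)(t-s)^{1+\alpha}} .
\end{equation}
The function $\cD1$ is a multiple of $t^{-\alpha}$.

We write $\delta(u)=\int_0^1u\cdot\mathrm dW$ for the It\^o integral. The Malliavin derivative
$DF$ takes values in $L^2$, so that $D_vF=\langle DF,v\rangle$ is the derivative in the
direction $Kv$. Fix an orthonormal basis $(e_j)$ of $L^2$ for which every $\delta(e_j)$ is a
continuous linear functional on $E$, and let $\mathcal F_n$ be generated by
$\delta(e_1),\dots,\delta(e_n)$.

\subsection{Conditioned Measures}

Let $p(\eps):=\mu(\|Z\|_\infty\le\eps)$ and $\mu_\eps:=\mu(\,\cdot\mid\|Z\|_\infty\le\eps)$, with
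expectation $\E_\eps$. The measure $\mu_\eps$ is invariant under a change of sign of any single
component of $Z$. For an exponent $\gamma\in(0,H)$, to be chosen later, set
\[
N:=\eps^{-1/\gamma}.
\]
By \cite{MR}, $-\log p(\eps)\lesssim\eps^{-1/H}=o(N)$. Since Gaussian measures are log-concave,
$\log p$ is concave, and its slope on $[\eps/2,\infty)$ is at most $-4\eps^{-1}\log p(\eps/4)$.
Hence, for small $\eps$,
\begin{equation}\label{eq:p}
e^{-cN}=o(p(\eps))\quad(c>0),\qquad
\Big|\log\frac{p(\eps')}{p(\eps)}\Big|\le N\Big|\frac{\eps'}{\eps}-1\Big|\quad(\eps'\ge\eps/2).
\end{equation}

\begin{lem}[Properties of the Conditioned Measures]\label{lem:cond}
The following hold with constants independent of $\eps$.
\begin{enumerate}
\item If $q=[Z]_\theta$ with $\theta<H$, or $q=[W]_\theta$ with $\theta<1/2$, then
$\mu_\eps(q>t)\le\mu(q>t)\le Ce^{-ct^2}$.
\item If $F$ is Hilbert-valued with a finite chaos expansion, then
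$\E_\eps\|F-\E_\eps F\|^2\le\E_\eps\|DF\|_{\mathrm{HS}}^2$.
\item If $\Gamma\subset E$ is compact, $\mu_\eps(\Gamma)\ge1/2$ and
$r(x):=\inf\{\|v\|_2:x-Kv\in\Gamma\}$, then $\E_\eps e^{r^2/4}\le C$.
\item The operators on $L^2$ given by $\langle\Sigma_\eps v,v'\rangle=\E_\eps[\delta(v)\delta(v')]$
satisfy $0\le\Sigma_\eps\le\mathrm{Id}$, and $\Sigma_\eps\to0$ strongly as $\eps\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Gaussian correlation inequality \cite{Ro}, symmetric convex events are nonnegatively
correlated under a centred Gaussian law. This applies to $\{q\le t\}$ and
$\{\|Z\|_\infty\le\eps\}$, which are countable intersections of symmetric slabs. The second
bound is Fernique's theorem.

(2) By log-concavity of $\mu$, the law of $(\delta(e_j))_{j\le n}$ under $\mu_\eps$ has a
log-concave density with respect to the standard Gaussian measure on $\R^n$. Such a law satisfies
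the Poincar\'e inequality with constant $1$. Moreover, under it every centred $1$-Lipschitz
function has Laplace transform at most $e^{\lambda^2/2}$; see \cite{BL}. Apply the first fact
to $\E[F|\mathcal F_n]$ and let $n\to\infty$, using that $\mathrm d\mu_\eps/\mathrm d\mu$ is bounded.

(3) The function $f=r\wedge R$ is lower semicontinuous and satisfies
$|f(x+Kv)-f(x)|\le\|v\|_2$. So $\E[f|\mathcal F_n]$ is $1$-Lipschitz on $\R^n$, and letting
$n\to\infty$ gives $\E_\eps e^{\lambda(f-\E_\eps f)}\le e^{\lambda^2/2}$. In particular $f$ has
variance at most $1$. Since $f=0$ on $\Gamma$, this forces $\E_\eps f\le\sqrt2$. Letting
$R\to\infty$ we obtain $\mu_\eps(r>\sqrt2+t)\le e^{-t^2/2}$.

(4) The bound is (2) for $F=\delta(v)$. For each $j$ we have
$\langle\Sigma_\eps e_j,e_j\rangle=O(\eps^2)$, and strong convergence follows.
\end{proof}

The next lemma disposes of stochastic integrals whose integrand is much smaller than $N^{-1/2}$.

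\begin{lem}[Small Integrands]\label{lem:mart}
Let $w$ be progressively measurable and almost surely in $L^2$. Let $\cE$ be an event on which
$\|w\|_2\le b$, and let $0<\lambda b\le\sqrt N$. Then
\[
\mu\big(\cE\cap\{|\delta(w)|>b\sqrt N\}\big)\le2e^{-N/2},\qquad
\E\big[e^{\lambda|\delta(w)|};\cE\big]\le e^{\lambda b\sqrt N}\big(\mu(\cE)+2e^{-N/2}\big).
\]
\end{lem}

\begin{proof}
Put $s=\sqrt N/b\ge\lambda$. The exponential supermartingales of $\pm sw$ give
$\E[e^{s(|\delta(w)|-b\sqrt N)};\cE]\le2e^{-N/2}$. Now use Markov's inequality and
$e^{\lambda x}\le1+e^{sx}$.
\end{proof}

\subsection{Proxy-Restriction}

Let $\mathcal P_3$ be the sum of the real Wiener chaoses of order at most $3$, and let $\Pi_3$ be
the projection onto the third chaos.

\begin{defn}[Proxy-Restriction, \cite{CF}]
For $F\in\mathcal P_3$ and $v\in L^2$, put $\overline F(v):=\E[(\Pi_3F)(Z+Kv)]$.
\end{defn}

If $f_3$ is the kernel of $\Pi_3F$, then $\overline F(v)=\langle f_3,v^{\otimes3}\rangle$. Thus
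$\overline F$ is continuous, and it is the cubic part of the polynomial $v\mapsto\E F(Z+Kv)$.

\begin{lem}[Shift Formula]\label{lem:shift}
For $F\in\mathcal P_3$ there are versions of $F,DF,D^2F$ and a Borel set $E_0$ of full measure
such that
\[
F(x+Kv)=F(x)+\langle DF(x),v\rangle+\tfrac12\langle D^2F(x)v,v\rangle+\overline F(v),
\qquad x\in E_0,\ v\in L^2 .
\]
\end{lem}

\begin{proof}
The function $F_n=\E[F|\mathcal F_n]$ is a polynomial in $\delta(e_1),\dots,\delta(e_n)$. It
satisfies the formula for all $x$, with $\overline F$ evaluated at the projection of $v$ onto the
span of $e_1,\dots,e_n$. Along a subsequence, $(F_n,DF_n,D^2F_n)$ converges to $(F,DF,D^2F)$ on a
Borel set $E_0$ of full measure. Define $F$ as the limit along this subsequence wherever that
limit exists, and pass to the limit in the formula.
\end{proof}

\begin{exmp}
Let $H=1/2$, $d=1$ and $F=\int_0^1W\dd W=\frac12(W_1^2-1)$. Then $\overline F=0$ and $\E F=0$, but
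$F\to-\frac12$ under $\mu_\eps$. This constant is the simplest instance of the divergence terms
in \eqref{eq:I}.
\end{exmp}

\section{Conditional Fernique Estimate}\label{sec:fernique}

Two points of the ball $\{\|x\|_\infty\le\eps\}$ may be far apart in $\sH$, but their difference
is uniformly small. Condition (ii) below says that a cubic functional grows only quadratically,
with a small constant, along such differences.

\begin{thm}[Conditional Fernique Estimate]\label{thm:fernique}
Let $F\in\mathcal P_3$, and assume that
\begin{enumerate}
\item[(i)] $\E_\eps F\to F_*$ in $\R$ and $\E_\eps DF\to v_*$ in the norm of $L^2$, as $\eps\downarrow0$;
\item[(ii)] $|\overline F(v)|\le C\|Kv\|_\infty\|v\|_2^2$ for all $v\in L^2$.
\end{enumerate}
Then $\E_\eps\exp(\lambda|F-F_*|)\to1$ for every $\lambda>0$.
\end{thm}

\begin{proof}
1) We first show that, with the Hilbert--Schmidt operator $Q:=\E D^2F$,
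\begin{equation}\label{eq:jet}
\E_\eps\big[|F-F_*|^2+\|DF-v_*\|_2^2+\|D^2F-Q\|_{\mathrm{HS}}^2\big]\to0 .
\end{equation}
A Hilbert-valued element $G$ of the first chaos has coordinates $\delta(f_j)$ with
$\sum_j\|f_j\|_2^2<\infty$. Hence $\E_\eps G=0$, and
$\E_\eps\|G\|^2=\sum_j\langle\Sigma_\eps f_j,f_j\rangle\to0$ by Lemma \ref{lem:cond}(4). This
applies to $D^2F-Q$, to $\delta(v_*)$, and to $G_Q:=\sum_j\delta(Qe_j)e_j$. The derivative of
$DF-G_Q$ is $D^2F-Q$, so Lemma \ref{lem:cond}(2) and (i) give $\E_\eps\|DF-v_*\|_2^2\to0$. The
derivative of $F-\delta(v_*)$ is $DF-v_*$, so the same argument gives $\E_\eps|F-F_*|^2\to0$.

2) Fix $\eta>0$. By \eqref{eq:jet} and inner regularity, for small $\eps$ there is a compact set
$\Gamma\subset E_0\cap\{\|x\|_\infty\le\eps\}$ with $\mu_\eps(\Gamma)\ge1/2$ on which the three
norms in \eqref{eq:jet} are at most $\eta$. Approximating $v_*$ and $Q$ by their projections onto
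finitely many $e_j$, we find $C_\eta$ such that
\[
|\langle v_*,v\rangle|+\|Qv\|_2\le\eta\|v\|_2+C_\eta\|Kv\|_\infty,\qquad v\in L^2 .
\]
Let $r$ be as in Lemma \ref{lem:cond}(3). For $\mu_\eps$-almost every $x$ we can write $x=x'+Kv$
with $x'\in\Gamma$ and $\|v\|_2\le r(x)+1$. Both $x$ and $x'$ lie in the ball, so
$\|Kv\|_\infty\le2\eps$. Lemma \ref{lem:shift} and (ii) now give, for small $\eps$,
\[
|F(x)-F_*|\le C'\eta\,(1+r(x)^2),
\]
where $C'$ is an absolute constant. If $4\lambda C'\eta\le1$, Jensen's inequality yields
\[
\E_\eps e^{\lambda|F-F_*|}\le e^{\lambda C'\eta}\big(\E_\eps e^{r^2/4}\big)^{4\lambda C'\eta}.
\]
Apply Lemma \ref{lem:cond}(3), and let first $\eps$ and then $\eta$ tend to $0$.
\end{proof}

\section{The Cubic Functional}\label{sec:cubic}

\subsection{Rotations and a Commutator}

An adapted rotation of a Brownian motion is again a Brownian motion. For fractional noise this
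fails, but for $H>1/2$ the defect is a Cameron--Martin shift. In this subsection $H>1/2$ and
$\frac{1+\alpha}2<\theta<H$. For a matrix-valued $G\in C^\theta$ and a vector-valued
$f\in C^\theta$, define the improper Young integral
\[
\cC(G,f)(t):=\int_0^t\kappa(t,s)(G_t-G_s)\dd f_s .
\]

\begin{lem}[Commutator]\label{lem:com}
The integral converges, and $\|\cC(G,f)\|_\infty\lesssim[G]_\theta[f]_\theta$. If $f=Kv$ with
$v\in L^2$, then
\begin{equation}\label{eq:com}
\cC(G,f)=\cD(G\dot f)-Gv .
\end{equation}
\end{lem}

\begin{proof}
Split $(0,t)$ into the intervals $[t-2r,t-r]$ and $[r,2r]$, where $r=2^{-j}t$ and $j\ge2$. On
each of them consider the supremum of the integrand plus $r^\theta$ times its H\"older seminorm.
This quantity is $\lesssim[G]_\theta r^{\theta-1-\alpha}$ on intervals of the first kind, and
$\lesssim[G]_\theta t^{\theta-1}r^{-\alpha}$ on those of the second kind. By \eqref{eq:young},
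\[
|\cC(G,f)(t)|\lesssim[G]_\theta[f]_\theta\sum_r
\big(r^{2\theta-1-\alpha}+t^{\theta-1}r^{\theta-\alpha}\big)
\lesssim[G]_\theta[f]_\theta\,t^{2\theta-1-\alpha}.
\]
For smooth $f$, \eqref{eq:com} follows from \eqref{eq:marchaud}. Both sides are continuous from
$\sH$ to $L^2$, by the bound just proved and Lemma \ref{lem:prod}(1).
\end{proof}

Given $n\in\mathbb N$, the \emph{delayed interpolation} $f^\flat$ of a path $f$ is the continuous
path that equals $f_0$ on $[0,1/n]$ and has slope $n(f_{j/n}-f_{(j-1)/n})$ on $[j/n,(j+1)/n]$ for
$j\ge1$. If $f$ is adapted, so is $f^\flat$.

\begin{lem}[Adapted Integrands]\label{lem:rep}
Let $G$ be adapted, with paths in $C^{\theta'}$ for some $\theta'>\theta$. Then for each $t$,
almost surely,
\[
\int_0^tG\dd Z=\int_0^tK(t,s)\big(G_s\dd W_s+\cC(G,Z)(s)\dd s\big).
\]
\end{lem}

\begin{proof}
First let $G$ be deterministic. The linear functional
$x\mapsto\int_0^tG\dd x-(K\cC(G,x))(t)$ is continuous on $C^\theta$. By \eqref{eq:com} it equals
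$\int_0^tK(t,s)G_sv_s\dd s$ at $x=Kv$. Hence it is almost surely the corresponding Wiener integral.

In general, $G^\flat$ is a finite sum of terms $\xi\psi$, where $\xi$ is known at some time $j/n$,
and $\psi$ is deterministic, Lipschitz and zero before that time. The formula therefore holds for
$G^\flat$. As $n\to\infty$ we have $G^\flat\to G$ in $C^\theta$, so all three terms converge in
probability.
\end{proof}

\subsection{Computation of the Trace}

\begin{lem}[Trace]\label{lem:trace}
Let $a,a'$ be deterministic matrix-valued functions. If $H>1/2$, then
\[
\E_\eps\,\delta\big(\cD(aZ)+a'Z\big)\longrightarrow-\frac12\int_0^1\tr a_t\dd t ,
\]
uniformly over $\|a\|_{\Sob^\alpha}+\|a'\|_2\le1$. If $H\le1/2$, the convergence holds for each
$a\in C^H$, with $a'=0$.
\end{lem}

\begin{proof}
The entry $(i,j)$ with $i\ne j$ contributes a term that is odd in $Z^i$ and so has mean zero. We may
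therefore consider one component and scalar $a,a'$. The random variable is then the iterated It\^o
integral of the kernel of the Volterra operator
\[
T=a\,\cD K+R_aK+a'K,\qquad R_af:=\cD(af)-a\,\cD f .
\]
Let $T^s=\frac12(T+T^*)$. If $T^s$ is of trace class, with eigenpairs $(\lambda_j,f_j)$, the
iterated integral equals $\sum_j\lambda_j(\delta(f_j)^2-1)$. Its $\mu_\eps$-mean is then
$\Tr(T^s\Sigma_\eps)-\Tr T^s$. We show that $T^s$ is of trace class, that
$\Tr T^s=\frac12\int a$, and that $\Tr(T^s\Sigma_\eps)\to0$ with the stated uniformity. For trace
ideals we refer to \cite{Si}.

1) By Lemma \ref{lem:cosh}, the symmetric part $P_a$ of $a\,\cD K$ has kernel
$\frac12a_{s\vee t}\cosh(\alpha\log(t/s))$. Suppose that $a$ is constant on the dyadic intervals of
length $2^{-j}$. Partition $[0,1]^2$ into the squares $\Delta\times\Delta$ with $|\Delta|=2^{-j}$,
and the squares $\Delta^\pm\times\Delta^\mp$, where $\Delta^\pm$ are the halves of a longer dyadic
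interval $\Delta$. On each square the kernel has rank at most two. Since $|\alpha|<1/2$, its
Hilbert--Schmidt norm there, and hence its trace norm, is
$\lesssim\|a\|_{L^2(\Delta)}|\Delta|^{1/2}$. Summing over each generation by Cauchy--Schwarz gives
\[
\|P_a\|_{\mathrm{tr}}\lesssim(j+1)\|a\|_2 .
\]
Only the diagonal squares contribute to the trace, and they give $\Tr P_a=\frac12\int a$.

Now let $a\in\Sob^s$ with $0<s<1/2$, which covers both cases of the lemma. Its dyadic averages
$a_j$ satisfy $\|a-a_j\|_2\lesssim2^{-js}\|a\|_{\Sob^s}$. By telescoping,
$\|P_a-P_{a_j}\|_{\mathrm{tr}}\lesssim(j+1)2^{-js}\|a\|_{\Sob^s}$. So $a\mapsto P_a$ is a compact
map from $\Sob^s$ to the trace class, and $\Tr P_a=\frac12\int a$. By Lemma \ref{lem:cond}(4),
$\Tr(P_a\Sigma_\eps)\to0$ uniformly on the unit ball of $\Sob^s$.

2) Let $H>1/2$ and $\eta=\alpha/2$. By \eqref{eq:marchaud},
\[
R_af(t)=f_t\,(\cD a-a\,\cD1)(t)-\int_0^t\kappa(t,s)(a_t-a_s)(f_t-f_s)\dd s ,
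\]
first for smooth $a$ and then by density. Hardy's inequality gives
$\|t^{-\alpha}a\|_2\lesssim\|a\|_{\Sob^\alpha}$. The square of the last integral is bounded by a
multiple of
\[
[f]_\eta^2\int_0^t\frac{|a_t-a_s|^2}{(t-s)^{1+2\alpha}}\dd s
\int_0^t(t/s)^{2\alpha}(t-s)^{2\eta-1}\dd s .
\]
Hence $R:=R_a+a'$ maps $C^\eta$ to $L^2$ with norm $\lesssim\|a\|_{\Sob^\alpha}+\|a'\|_2$.

Extend $Kv\in\Sob^{1+\alpha}$ boundedly to a larger circle and expand it in a Fourier series. This
gives $Kv=\sum_{n\ge1}\langle v,g_n\rangle f_n$ with $\|g_n\|_2\lesssim n^{-1-\alpha}$ and
$\|f_n\|_{C^\eta}\lesssim n^\eta$. Thus $RK$ is of trace class, and
\[
|\Tr(RK\Sigma_\eps)|\lesssim(\|a\|_{\Sob^\alpha}+\|a'\|_2)\sum_nn^\eta\|\Sigma_\eps g_n\|_2 .
\]
The sum tends to $0$ by dominated convergence.

3) Let $H<1/2$. By \eqref{eq:D}, the kernel of $R:=R_a$ is
$\lesssim|t-s|^{-\alpha-1+H}=|t-s|^{-1/2}$. Its part on $\{2^{-j-1}<|t-s|\le2^{-j}\}$ has operator
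norm $\lesssim2^{-j/2}$ and Hilbert--Schmidt norm $\lesssim1$. So $R$ lies in every Schatten class of
order greater than $2$. The singular values of $K:L^2\to L^2$ are $O(n^{-H-1/2})$, so $K$ lies in a
Schatten class of order less than $2$. Hence $RK$ is of trace class and $\Tr(RK\Sigma_\eps)\to0$. For
$H=1/2$ we have $R=0$.

4) In each case $RK$ is a trace class Volterra integral operator. It has no nonzero eigenvalue, so
$\Tr RK=0$ by Lidskii's theorem.
\end{proof}

\subsection{Application of the Fernique Estimate}

Let $H>1/2$. Fix $k\in L^2$, a matrix-valued $a\in\Sob^\alpha$, and $A_t(y)=\sum_jy^jA^{(j)}_t$, where
the $A^{(j)}$ are \emph{antisymmetric} matrices with entries in $C^H$. Define
\begin{equation}\label{eq:u0}
u_0(z):=k+\cD(az)+\cC(A(z),z),\qquad F:=\delta(u_0(Z)).
\end{equation}
For $H\le1/2$ we use the same definition with $a\in C^H$ and without the last term of $u_0$.

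\begin{prop}\label{prop:F}
For every $\lambda>0$ we have
$\E_\eps\exp\big(\lambda\big|F+\frac12\int_0^1\tr a_t\dd t\big|\big)\to1$.
\end{prop}

\begin{proof}
The map $u_0$ is a continuous polynomial of degree at most two from a H\"older space that carries
$\mu$ to $L^2$, and $u_0(Z)$ is adapted. Hence $F\in\mathcal P_3$. Write $F=F_1+F_2+F_3$ according to
the three terms of $u_0$. We check the hypotheses of Theorem \ref{thm:fernique}.

\emph{Hypothesis (i).} Since $F_1$ and $F_3$ are odd, Lemma \ref{lem:trace} gives
$\E_\eps F\to-\frac12\int\tr a$. Also $DF_1=k$ and $\E_\eps DF_2=0$. For $H\le1/2$ we are done,
because $\overline F=0$.

Let $H>1/2$, $\|v\|_2\le1$ and $z=Kv$. The commutation relation between $D$ and $\delta$ gives
\[
D_vF_3=\langle\cC(A(Z),Z),v\rangle+\delta\big(\cC(A(z),Z)\big)+\delta\big(\cC(A(Z),z)\big).
\]
The mean of the first term is $\lesssim\E_\eps[Z]_\theta^2$. This tends to $0$ by Lemma
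\ref{lem:cond}(1) and interpolation between $\|Z\|_\infty$ and a higher H\"older seminorm. The matrix
$A(z)$ has zero diagonal, so the second term is a sum of terms bilinear in $Z^i,Z^j$ with $i\ne j$,
and its mean is zero. By \eqref{eq:com}, the third term is $\delta(\cD(\tilde aZ)+a'Z)$, where
\[
\tilde a_ty:=A_t(y)\dot z_t,\qquad a'_ty:=-A_t(y)v_t .
\]
By Lemma \ref{lem:prod}(1), $\|\tilde a\|_{\Sob^\alpha}+\|a'\|_2\lesssim1$. So Lemma \ref{lem:trace}
shows that the mean of the third term converges, uniformly in $v$. Thus $\E_\eps DF$ converges in norm.

\emph{Hypothesis (ii).} For $v\in L^2$ and $z=Kv$ we have $\E F(Z+z)=\langle\E u_0(Z+z),v\rangle$.
Taking the cubic part and using \eqref{eq:com},
\[
\overline F(v)=\big\langle\cD(A(z)\dot z)-A(z)v,\;v\big\rangle .
\]
By Lemma \ref{lem:prod}(1) and (2), $|\overline F(v)|\lesssim\|z\|_\infty\|v\|_2^2$.
\end{proof}

\section{Multiplicative Noise}\label{sec:mult}

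In this section $H>1/2$. Fix $\gamma$ with $\max(\frac{1+\alpha}2,2\alpha)<\gamma<H$. Since
$\gamma>1/2$,
\[
\omega:=\eps\sqrt N=\eps^{1-1/(2\gamma)}\longrightarrow0 .
\]
The proof of Theorem \ref{thm:mult} has three steps.
\begin{enumerate}
\item In normal coordinates around $\varphi$ the tube is a Euclidean ball, and the noise coefficient
is a rotation up to an error of second order.
\item We absorb the fine scales of this error into the path, which changes the radius only slightly.
Its coarse scales and the commutator of the rotation form a drift, which is close to \eqref{eq:u0}
(Lemma \ref{lem:path}).
\item We remove the drift by Girsanov's theorem (Lemma \ref{lem:girsanov}) and apply Proposition
\ref{prop:F}.
\end{enumerate}

\subsection{Normal Coordinates}

For $x$ in a compact neighbourhood of the range of $\varphi$ and small $y\in\R^d$, put
$\Psi(x,y):=\exp^g_x(\sigma(x)y)$. These are normal coordinates at $x$, so $d_g(\Psi(x,y),x)=|y|$. By
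the chain rule, $X=\Psi(\varphi,Y)$ solves \eqref{eq:sde} if and only if $Y_0=0$ and
\begin{equation}\label{eq:Y}
\mathrm dB_t=M(\varphi_t,Y_t)\dd Y_t+m(t,Y_t)\dd t .
\end{equation}
Here $m(t,y)=m_0(\varphi_t,y)+m_1(\varphi_t,y)\dot\varphi_t$ and
\[
M=\sigma(\Psi)^{-1}\partial_y\Psi,\qquad m_0=-\sigma(\Psi)^{-1}V_0(\Psi),\qquad
m_1=\sigma(\Psi)^{-1}\partial_x\Psi .
\]
We have $M(x,0)=\mathrm{Id}$. The matrix $M^TM$ is the metric in normal coordinates, so it equals
$\mathrm{Id}+O(|y|^2)$. The polar decomposition therefore reads
\[
M=U(\mathrm{Id}+S),\qquad U\text{ orthogonal},\quad U(x,0)=\mathrm{Id},\quad S(x,y)=O(|y|^2),
\]
with $U$ and $S$ smooth. We extend $U,S,m_0,m_1$, and hence $M$, to all $y\in\R^d$ by composing with
a smooth compactly supported map of $y$ that has small range and is the identity near $0$.

Note that $m(t,0)=\dot h_t$. In \eqref{eq:u0} we take
\[
k:=K^{-1}h,\qquad a_t:=\partial_ym(t,0),\qquad A_t(y):=\partial_yU(\varphi_t,0)\,y .
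\]
By Lemma \ref{lem:prod}(1), $\dot h$ and $a$ lie in $\Sob^\alpha$. The matrix $A_t(y)$ is
antisymmetric because $U$ is orthogonal.

To compute $\tr a_t$, freeze $t$ and put $V=V_0+\sum_i\dot h^i_tV_i$, so that
$V(\varphi_t)=\dot\varphi_t$. Then
$m(t,y)=\dot h_t+\sigma(\Psi)^{-1}(\partial_x\Psi\,\dot\varphi_t-V(\Psi))$, and the bracket vanishes at
$y=0$. Hence $a_t=\sigma^{-1}(\partial_V\sigma-(\nabla V)\sigma)$ at $\varphi_t$, and
$\tr a_t=\partial_V\log|\det\sigma|-\dv V$. The Riemannian volume has density $|\det\sigma|^{-1}$, so
$\tr a_t=-\dv_gV(\varphi_t)$. Therefore
\begin{equation}\label{eq:Itrace}
I(\varphi)=\frac12\|k\|_2^2-\frac12\int_0^1\tr a_t\dd t .
\end{equation}

\subsection{Pathwise Estimates}

Let $\flat$ denote delayed interpolation with $n=\lceil N\rceil$. To a path $y\in C^\gamma$ with
$y_0=0$ we associate
\[
J=\int_0^\cdot S(\varphi,y)\dd y,\qquad e=J-J^\flat,\qquad z=y+e,
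\]
and, writing $U_t=U(\varphi_t,y_t)$,
\[
\zeta=U\dot J^\flat+m(\cdot,y),\qquad u=U^T\big(\cC(U,z)+\cD\zeta\big).
\]
On $[0,t]$ these objects depend only on $y|_{[0,t]}$. By Lemma \ref{lem:prod} we have
$\zeta\in\Sob^\alpha$, so $u\in L^2$. By construction,
\begin{equation}\label{eq:split}
M(\varphi,y)\dd y+m(t,y)\dd t=U\dd z+\zeta\dd t .
\end{equation}

\begin{lem}[Expansion of the Drift]\label{lem:path}
There is a constant $C_0$ such that the following holds for small $\eps$. If $\|y\|_\infty\le2\eps$
and $[y]_\gamma\le L$, where $1\le L\le\sqrt N$, then
\[
\|e\|_\infty\le C_0\eps^3L^2\le\eps,\qquad[e]_\gamma\le C_0\eps^2L^2\le1,\qquad
\|u-u_0(z)\|_2\le C_0\eps L^2 .
\]
Moreover, for fixed $L$ we have $\|u-k\|_2\to0$ as $\eps\downarrow0$, uniformly in such $y$.
\end{lem}

\begin{proof}
We use throughout that $\eps L\le\omega\to0$ and $n^{-\gamma}\asymp\eps$. We have
$\|S(\varphi,y)\|_\infty\lesssim\eps^2$ and $[S(\varphi,y)]_\gamma\lesssim\eps L$. For
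$|t-s|\le2/n$, \eqref{eq:young} gives
\[
|J_t-J_s|\lesssim\eps^2L|t-s|^\gamma+\eps L^2|t-s|^{2\gamma}\lesssim\eps^2L^2|t-s|^\gamma .
\]
Hence $\|e\|_\infty\lesssim\eps^3L^2$ and $\|\dot J^\flat\|_\infty\lesssim\eps^3NL^2$. The bound on
$[e]_\gamma$ follows by treating $|t-s|\le1/n$ and $|t-s|>1/n$ separately. In particular
$\|z\|_\infty\le3\eps$ and $[z]_\gamma\le2L$.

For any smooth $f$, the path $f(\varphi,y)-f(\varphi,0)-\partial_yf(\varphi,0)z$ starts at $0$ and has
$\gamma$-seminorm $\lesssim\eps L+[e]_\gamma\lesssim\eps L$. Apply this to $f=U,m_0,m_1$. Lemmas
\ref{lem:com} and \ref{lem:prod}(1) give
\[
\|\cC(U,z)-\cC(A(z),z)\|_\infty\lesssim\eps L^2,\qquad
\|m(\cdot,y)-\dot h-az\|_{\Sob^\alpha}\lesssim\eps L .
\]
Next, $\|U-\mathrm{Id}\|_\infty\lesssim\eps$ and $[U]_\gamma\lesssim L$, so
$[U]_{\gamma/2}\lesssim(\eps L)^{1/2}\le1$. Since $\gamma/2>\alpha$ and $1+\alpha<2\gamma$, Lemma
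\ref{lem:prod}(1) and (3) give
\[
\|U\dot J^\flat\|_{\Sob^\alpha}\lesssim\eps^3N^{1+\alpha}L^2\le\eps L^2 .
\]
Altogether $\|Uu-u_0(z)\|_2\lesssim\eps L^2$. Since $\|u_0(z)\|_2\lesssim L^2$, the third bound follows
from $u-u_0=U^T(Uu-u_0)+(U^T-\mathrm{Id})u_0$.

Finally, for $\frac{1+\alpha}2<\theta<\gamma$ we have
$\|u_0(z)-k\|_2\lesssim[z]_\theta+[z]_\theta^2$ and
$[z]_\theta\lesssim\eps^{1-\theta/\gamma}L^{\theta/\gamma}$. This proves the last claim.
\end{proof}

\subsection{Change of Measure}

On $(E,\mu)$, let $Y$ solve
\[
\mathrm dY=(\mathrm{Id}+S(\varphi,Y))^{-1}(\mathrm dZ+\mathrm dJ^\flat),\qquad
J=\int_0^\cdot S(\varphi,Y)\dd Y,\qquad Y_0=0 .
\]
On $[j/n,(j+1)/n]$ the path $J^\flat$ is determined by $Y|_{[0,j/n]}$. So this is a succession of Young
equations whose coefficients are bounded together with their derivatives. The solution is global and
adapted, and it is H\"older continuous of every order below $H$. The path $z$ associated with $y=Y$ is
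exactly $Z$. Let $u$ be the drift associated with $Y$, let $\ell_*=\lfloor\sqrt N\rfloor$, and put
\[
\rho:=\exp\big(-\delta(u)-\tfrac12\|u\|_2^2\big),\qquad
\cE:=\{\|Y\|_\infty\le\eps,\ [Y]_\gamma<\ell_*\}.
\]

\begin{lem}[Girsanov Formula]\label{lem:girsanov}
We have $\PP\big(\sup_td_g(X_t,\varphi_t)\le\eps\big)=\E[\rho;\cE]+o(p(\eps))$.
\end{lem}

\begin{proof}
The supremum and the $\gamma$-seminorm of $Y$ on $[0,t]$ are continuous in $t$. Let $\tau$ be the first
time at which the former reaches $2\eps$ or the latter reaches $\ell_*$, and let $\tau=1$ if there is no
such time. Lemma \ref{lem:path}, applied to the stopped path, bounds $\int_0^\tau|u|^2$ by a constant.
So the exponential martingale of $-u1_{[0,\tau]}$ defines a probability measure $\PP'$, whose density
equals $\rho$ on $\{\tau=1\}$.

By the theorems of Girsanov and L\'evy, $W'=\int_0^\cdot U(\mathrm dW+u1_{[0,\tau]}\dd t)$ is a Brownian
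motion under $\PP'$. Hence $B'_t=\int_0^tK(t,s)\dd W'_s$ is a fractional Brownian motion. By Lemma
\ref{lem:rep} and \eqref{eq:D},
\[
B'_t=\int_0^tU\dd Z+\int_0^t\zeta_s\dd s,\qquad t\le\tau .
\]
By \eqref{eq:split}, \eqref{eq:Y} and uniqueness, the solution of \eqref{eq:sde} driven by $B'$ equals
$\Psi(\varphi,Y)$ up to time $\tau$. Therefore $\E[\rho;\cE]$ is the probability that $X$ stays in the
tube and that its normal coordinates $Y^X$ satisfy $[Y^X]_\gamma<\ell_*$.

It remains to remove the last condition. Inside the tube, \eqref{eq:Y} is a Young equation for
$(\varphi,Y^X)$ with bounded smooth coefficients, driven by $(B,\varphi,t)$. Put $L=1+[B]_\gamma$. The
usual local estimate gives $|Y^X_t-Y^X_s|\lesssim L|t-s|^\gamma$ whenever $L|t-s|^\gamma$ is below a fixed
constant. For the remaining pairs $s,t$ the same bound holds because $\|Y^X\|_\infty\le\eps$. So
$[Y^X]_\gamma\ge\ell_*$ forces $[B]_\gamma\ge c\sqrt N$. This has probability $o(p(\eps))$ by Fernique's
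theorem and \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We prove three claims:
\begin{enumerate}
\item[(a)] $\mu(\cE\,\triangle\,\{\|Z\|_\infty\le\eps\})=o(p(\eps))$;
\item[(b)] $\E[\rho^2;\cE]\lesssim p(\eps)$;
\item[(c)] $\mu(\cE\cap\{|\rho-e^{-I(\varphi)}|>\eta\})=o(p(\eps))$ for each $\eta>0$.
\end{enumerate}
Together they show that $\mu(\cE)\sim p(\eps)$, and that under $\mu(\cdot\,|\,\cE)$ the variable $\rho$ is
uniformly integrable and tends to $e^{-I(\varphi)}$ in probability. With Lemma \ref{lem:girsanov} this
proves the theorem.

Write $w=u-u_0(Z)$, so that $\delta(u)=F+\delta(w)$. For $1\le\ell\le\ell_*$ put
\[
\cE_\ell:=\cE\cap\{\ell-1\le[Y]_\gamma<\ell\},\qquad\eps_\ell:=\eps(1+C_0\eps^2\ell^2)\le2\eps .
\]
On $\cE_\ell$, Lemma \ref{lem:path} gives $\|Z\|_\infty\le\eps_\ell$, $[Z]_\gamma\ge\ell-2$ and
$\|w\|_2\le C_0\eps\ell^2$. By \eqref{eq:p} and Lemma \ref{lem:cond}(1),
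\begin{equation}\label{eq:strata}
p(\eps_\ell)\le p(\eps)\,e^{C_0\omega^2\ell^2},\qquad
\mu(\cE_\ell)\lesssim p(\eps_\ell)\,e^{-c\ell^2}.
\end{equation}
In particular, $\mu(\cE_\ell)/p(\eps)$ is bounded by a summable sequence, uniformly for small $\eps$.

(a) For fixed $\ell$ we have
$\mu(\cE_\ell\setminus\{\|Z\|_\infty\le\eps\})\le p(\eps_\ell)-p(\eps)=o(p(\eps))$. By
\eqref{eq:strata} we may sum over $\ell$.

Conversely, fix $\ell\ge2$, and suppose that $\|Z\|_\infty<\eps(1-C_0\eps^2\ell^2)$ and
$[Z]_\gamma<\ell-1$. Suppose there were a first time at which the supremum of $|Y|$ reaches $\eps$ or its
$\gamma$-seminorm reaches $\ell$. Lemma \ref{lem:path}, applied to the path stopped at that time, would
contradict $Y=Z-e$. So $\cE$ occurs. By \eqref{eq:p} and Lemma \ref{lem:cond}(1) we get
$\limsup_{\eps\downarrow0}\mu_\eps(\cE^c)\lesssim e^{-c\ell^2}$, and $\ell$ is arbitrary.

(b) By Cauchy--Schwarz, Proposition \ref{prop:F} and \eqref{eq:strata},
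\[
\E[e^{4|F|};\cE_\ell]\le\big(p(\eps_\ell)\,\E_{\eps_\ell}e^{8|F|}\big)^{1/2}\mu(\cE_\ell)^{1/2}
\lesssim p(\eps_\ell)\,e^{-c\ell^2/2}.
\]
Apply Lemma \ref{lem:mart} with $\lambda=4$ and $b=C_0\eps\ell^2\le C_0\omega\sqrt N$. Together with
\eqref{eq:p} it gives
\[
\E[e^{4|\delta(w)|};\cE_\ell]\lesssim p(\eps_\ell)\,e^{4C_0\omega\ell^2}.
\]
Since $\rho^2\le e^{2|F|+2|\delta(w)|}$, another use of Cauchy--Schwarz yields
\[
\E[\rho^2;\cE]\lesssim p(\eps)\sum_{\ell\ge1}
\exp\big((C_0\omega^2+2C_0\omega-c/4)\,\ell^2\big)\lesssim p(\eps).
\]

(c) By \eqref{eq:strata} it suffices to work on $\cE_\ell$ for fixed $\ell$. There
$\|u\|_2\to\|k\|_2$ uniformly, by Lemma \ref{lem:path}. By Lemma \ref{lem:mart},
$|\delta(w)|\le C_0\omega\ell^2$ outside a set of measure $2e^{-N/2}=o(p(\eps))$. By (a) and Proposition
\ref{prop:F}, $F\to-\frac12\int\tr a$ in probability under $\mu(\cdot\,|\,\cE)$. The claim follows from
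\eqref{eq:Itrace}.
\end{proof}

\section{Additive Noise}\label{sec:add}

For $H\le1/4$, the Taylor remainder of the drift is too large for Lemma \ref{lem:mart}. We apply that
lemma only to its very fine scales and bound the rest pathwise.

\begin{proof}[Proof of Theorem \ref{thm:add}]
Changing $V_0$ away from the range of $\varphi$, we may assume that it has compact support. Choose
$\gamma=H-\eta$ with $0<16\eta\le\gamma$, and put $\theta=\gamma-\alpha=1/2-\eta\ge1/4$. Set
\[
k=K^{-1}h,\qquad u=k-\cD\big(V_0(\varphi+Z)-V_0(\varphi)\big),\qquad
\rho=e^{-\delta(u)-\|u\|_2^2/2}.
\]
The norm $\|u\|_2$ is bounded, so $\rho$ is a probability density and $\E\rho^2<\infty$. Under
$\rho\mu$ the process $Z+Ku$ is a fractional Brownian motion, and $\varphi+Z$ solves \eqref{eq:sde}
driven by it. So the numerator of \eqref{eq:ratio} is $\E[\rho;\|Z\|_\infty\le\eps]$.

Put $L=1+[Z]_\gamma+[W]_\theta$ and $\cE=\{\|Z\|_\infty\le\eps,\ L\le\sqrt N\}$. By Cauchy--Schwarz,
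Fernique's theorem and \eqref{eq:p}, the numerator is $\E[\rho;\cE]+o(p(\eps))$, and
$\mu_\eps(\cE)\to1$.

With $a=-\nabla V_0(\varphi)$ we have $u=u_0(Z)+w$, where
\[
w=-\cD f,\qquad f=V_0(\varphi+Z)-V_0(\varphi)-\nabla V_0(\varphi)Z .
\]
On $\cE$ we have $\|u-k\|_2\lesssim\eps$, $f_0=0$ and $[f]_\gamma\lesssim\eps L$. By Lemma
\ref{lem:holder}, $w_0=0$ and $[w]_\theta\lesssim\eps L$.

Let $w^j$ be the step function that takes the value of $w$ at the left endpoint of each dyadic interval of
length $2^{-j}$. Then $\delta(w^j)$ is a Riemann sum, $\delta(w^0)=0$, and
\[
|\delta(w^{j+1})-\delta(w^j)|\le2^{j(1-2\theta)}[w]_\theta[W]_\theta .
\]
Choose $j$ with $N^4\le2^j<2N^4$. On $\cE$ we obtain
\[
|\delta(w^j)|\lesssim\eps N^{8\eta}L^2\le\eps^{1/2}L^2,\qquad
\|w-w^j\|_2\lesssim\eps L\,2^{-j\theta}\le\eps/\sqrt N .
\]
Apply Lemma \ref{lem:cond}(1) to the first bound, and Lemma \ref{lem:mart} to the second. With
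Cauchy--Schwarz they give $\E_\eps[e^{\lambda|\delta(w)|};\cE]\to1$ for every $\lambda>0$. Proposition
\ref{prop:F} then yields
\[
\E_\eps[\rho;\cE]\longrightarrow\exp\Big(-\frac12\|k\|_2^2+\frac12\int_0^1\tr a_t\dd t\Big),
\]
which is the claim.
\end{proof}

\section{Examples}\label{sec:ex}

In each example $H>1/2$.

\paragraph{Dimension One.}
Here $\dv_gV_1=0$ and $\dv_gV_0=V_0'-V_0\sigma'/\sigma$. The result agrees with the additive formula
after the Lamperti transform $x\mapsto\int^x\sigma^{-1}$.

\paragraph{The Heisenberg Group.}
On $\R^3$ take $V_0=0$, $V_1=\partial_1-\frac12x_2\partial_3$, $V_2=\partial_2+\frac12x_1\partial_3$ and
$V_3=\partial_3$. The third component of $X$ contains the fractional L\'evy area. All divergences
vanish, so $\mathcal R_\eps(\varphi)\to e^{-\|h\|_{\sH}^2/2}$, exactly as in flat space. For Brownian
motion, the scalar curvature $-1/2$ contributes the additional factor $e^{-1/24}$.

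\paragraph{A Rotating Frame.}
On $\R^2$ let $V_0=0$, and let $\sigma(x)$ be the rotation by a smooth angle $\vartheta(x)$. The tubes are
Euclidean. With $\perp$ denoting rotation by $\pi/2$,
\[
I(\varphi)=\frac12\Big\|\int_0^\cdot\sigma(\varphi)^T\dd\varphi\Big\|_{\sH}^2
+\frac12\int_0^1\nabla\vartheta(\varphi_t)\cdot\dot\varphi_t^{\perp}\dd t .
\]
The correction to the energy has the form of a magnetic term.

\appendix
\section{Fractional Calculus}\label{app:frac}

\begin{lem}\label{lem:cosh}
For every $H\in(0,1)$, the operator $\cD K$ has kernel $\cosh(\alpha\log(t/s))1_{s<t}$.
\end{lem}

\begin{proof}
By \eqref{eq:D}, $\cD t^r=c_H^{-1}\frac{\Gamma(r-\alpha+1)}{\Gamma(r-2\alpha+1)}t^{r-\alpha}$. For integers
$q\ge1$ it follows that
\[
Kt^q=\frac{c_H\Gamma(q-\alpha+1)}{\Gamma(q+1)(q+\alpha+1)}\,t^{q+\alpha+1},\qquad
\cD Kt^q=\frac{q+1}{(q+1)^2-\alpha^2}\,t^{q+1}.
\]
The stated kernel acts on $t^q$ in the same way. Both operators are bounded on $L^2$, and these monomials
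span a dense subspace.
\end{proof}

\begin{lem}[Products]\label{lem:prod}
Let $0<\alpha<1/2$.
\begin{enumerate}
\item If $\theta>\alpha$, then
$\|Gf\|_{\Sob^\alpha}\lesssim(\|G\|_\infty+[G]_\theta)\|f\|_{\Sob^\alpha}$.
\item If $z\in\Sob^{1+\alpha}$, then
$\|z^i\dot z^j\|_{\Sob^\alpha}\lesssim\|z\|_\infty\|z\|_{\Sob^{1+\alpha}}$.
\item If $f$ is constant on each interval $(j/n,(j+1)/n)$, then
$\|f\|_{\Sob^\alpha}\lesssim n^\alpha\|f\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The squared seminorm of $\Sob^\alpha$ is $\iint|f_t-f_s|^2|t-s|^{-1-2\alpha}\dd s\dd t$. This gives (1)
directly. In case (3) it is $\lesssim\|f\|_\infty^2\int_0^1(1\wedge nr)\,r^{-1-2\alpha}\dd r$.

For (2), extend $z$ to $\R$ by an operator bounded on both $L^\infty$ and $\Sob^{1+\alpha}$, and use Bony's
decomposition \cite[Sec.~2.8]{BCD}. The paraproduct with $z^i$ at low frequency is
$\lesssim\|z^i\|_\infty\|\dot z^j\|_{\Sob^\alpha}$. So is the resonant term, because $\alpha>0$. The other
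paraproduct is $\lesssim\|\dot z^j\|_{B^{-1}_{\infty,\infty}}\|z^i\|_{\Sob^{1+\alpha}}$, and
$\|\dot z^j\|_{B^{-1}_{\infty,\infty}}\lesssim\|z^j\|_\infty$.
\end{proof}

\begin{lem}\label{lem:holder}
Let $H\le1/2$, $\beta=-\alpha$ and $0<\gamma<H$. If $f\in C^\gamma$ and $f_0=0$, then $\cD f(0)=0$ and
$[\cD f]_{\gamma+\beta}\lesssim[f]_\gamma$.
\end{lem}

\begin{proof}
The case $\beta=0$ is trivial. Let $\beta>0$ and $[f]_\gamma=1$. On $[0,t]$ the function $s^\beta f_s$
vanishes at $0$ and has $\gamma$-seminorm $\lesssim t^\beta$. Let $G$ be its fractional integral of order
$\beta$. By the Hardy--Littlewood theorem \cite[Thm.~3.1]{SKM}, $G_0=0$ and $G$ has
$(\gamma+\beta)$-seminorm $\lesssim t^\beta$ on $[0,t]$.

Since $\cD f(t)=c_H^{-1}t^{-\beta}G_t$, we get $|\cD f(t)|\lesssim t^{\gamma+\beta}$. This settles
increments over $[s,t]$ with $s\le t/2$. For $s>t/2$ the increment is
$\lesssim(t-s)^{\gamma+\beta}+t^{\gamma+\beta-1}(t-s)\lesssim(t-s)^{\gamma+\beta}$.
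\end{proof}

\section{Symbolic Index}

\begin{tabular}{lll}
\textbf{Symbol}&\textbf{Meaning}&\textbf{Ref.}\\ \hline
$\alpha$, $K$, $\cD$, $\kappa$&$H-1/2$, Volterra operator, fractional derivative, its kernel&Section \ref{sec:setup}\\
$\delta$, $D$&It\^o integral, Malliavin derivative&Section \ref{sec:setup}\\
$p(\eps)$, $\mu_\eps$, $\Sigma_\eps$&small ball probability, conditioned law, its covariance&Section \ref{sec:setup}\\
$\overline F$&proxy-restriction of $F$&Section \ref{sec:setup}\\
$\cC$, $u_0$&commutator, polynomial part of the drift&Section \ref{sec:cubic}\\
$f^\flat$&delayed interpolation&Section \ref{sec:cubic}\\
$N$, $\omega$&$\eps^{-1/\gamma}$ and $\eps\sqrt N$&Sections \ref{sec:setup}, \ref{sec:mult}\\
$U$, $S$&polar parts of the coefficient in normal coordinates&Section \ref{sec:mult}
\end{tabular}

\begin{thebibliography}{99}\small
\bibitem{ALM} R. Adamczak, R. Lata\l a, R. Meller. Hanson--Wright inequality in Banach spaces. arXiv:1811.00353.
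\bibitem{AW} R. Adamczak, P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BL} S. Bobkov, M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{Bo} C. Borell. Tail probabilities in Gauss space. In \emph{Lecture Notes in Math.} 644, Springer, 1978.
\bibitem{CF} G. Chiusole, P. K. Friz. Towards abstract Wiener model spaces. arXiv preprint, 2024.
\bibitem{DU} L. Decreusefond, A. S. \"Ust\"unel. Stochastic analysis of the fractional Brownian motion. \emph{Potential Anal.} 10 (1999).
\bibitem{FO} P. Friz, H. Oberhauser. A generalized Fernique theorem and applications. \emph{Proc. Amer. Math. Soc.} 138 (2010).
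\bibitem{FV} P. Friz, N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{FK} T. Fujita, S. Kotani. The Onsager--Machlup function for diffusion processes. \emph{J. Math. Kyoto Univ.} 22 (1982).
\bibitem{HW} M. Hairer, H. Weber. Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions. \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015).
\bibitem{Ha} G. Harg\'e. Limites approximatives sur l'espace de Wiener. \emph{Potential Anal.} 16 (2002).
\bibitem{Le} M. Ledoux. A note on large deviations for Wiener chaos. In \emph{S\'eminaire de Probabilit\'es XXIV}, Springer, 1990.
\bibitem{LZ} T. Lyons, O. Zeitouni. Conditional exponential moments for iterated Wiener integrals. \emph{Ann. Probab.} 27 (1999).
\bibitem{Ma} Y. Maayan. The Onsager--Machlup functional associated with additive fractional noise. arXiv preprint, 2017.
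\bibitem{MZ} E. Mayer-Wolf, O. Zeitouni. Onsager Machlup functionals for non trace class SPDE's. \emph{Probab. Theory Related Fields} 95 (1993).
\bibitem{MR} D. Monrad, H. Rootz\'en. Small values of Gaussian processes and functional laws of the iterated logarithm. \emph{Probab. Theory Related Fields} 101 (1995).
\bibitem{MN} S. Moret, D. Nualart. Onsager--Machlup functional for the fractional Brownian motion. \emph{Probab. Theory Related Fields} 124 (2002).
\bibitem{NO} D. Nualart, Y. Ouknine. Regularization of differential equations by fractional noise. \emph{Stochastic Process. Appl.} 102 (2002).
\bibitem{OM} L. Onsager, S. Machlup. Fluctuations and irreversible processes. \emph{Phys. Rev.} 91 (1953).
\bibitem{Pi} J. Picard. Representation formulae for the fractional Brownian motion. In \emph{S\'eminaire de Probabilit\'es XLIII}, Springer, 2011.
\bibitem{Ro} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014).
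\bibitem{SKM} S. Samko, A. Kilbas, O. Marichev. \emph{Fractional Integrals and Derivatives}. Gordon and Breach, 1993.
\bibitem{SZ} L. Shepp, O. Zeitouni. A note on conditional exponential moments and Onsager--Machlup functionals. \emph{Ann. Probab.} 20 (1992).
\bibitem{Si} B. Simon. \emph{Trace Ideals and Their Applications}, 2nd ed. American Mathematical Society, 2005.
\bibitem{TW} Y. Takahashi, S. Watanabe. The probability functionals (Onsager--Machlup functions) of diffusion processes. In \emph{Lecture Notes in Math.} 851, Springer, 1981.
\end{thebibliography}
\end{document}
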